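\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eval}{\operatorname{eval}}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\LM}{\mathsf{LM}}

\begin{document}
\title{Slope codes and the disjoint repair group property:\\
a short proof of a theorem of Li and Wootters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Wootters (2019) used lifted multiplicity codes to obtain, for $t\le\sqrt N$, codes of length $N$ and redundancy $O(t^{0.585}\sqrt N)$ in which every symbol has $t$ disjoint repair groups. We give a short proof of their theorem. Store a low-degree univariate polynomial at each point of a finite plane, and require that the polynomials on each line sum to zero at the slope of that line. A symbol is then repaired by interpolation, and the redundancy can be read off from a single factorization. The argument needs no derivatives, no good monomials and no binomial coefficients, and it gives a smaller alphabet. We also deduce the theorem for lifted multiplicity codes themselves, with a better constant.
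\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we consider a simple family of codes, which we call \emph{slope codes}, and use it to reprove the main theorem of Li and Wootters~\cite{LW19} on codes with many disjoint repair groups.

Let $\cC\subseteq\Sigma^N$ be a code with alphabet $\Sigma$ and length $N$. Its \emph{rate} is $R=\frac1N\log_{|\Sigma|}|\cC|$, and its \emph{redundancy} is $(1-R)N$. We want the redundancy to be small, and we also want many independent ways to recover an erased symbol.

\begin{definition}
A set $S\subseteq[N]\setminus\{i\}$ is a \emph{repair group} for the coordinate $i$ if, as $c$ ranges over $\cC$, the restriction $c|_S$ determines $c_i$. The code has the \emph{$t$-disjoint repair group property} ($t$-DRGP) if every coordinate has $t$ pairwise disjoint repair groups.
\end{definition}

Li and Wootters showed that redundancy $O(t^{\log_2(3)-1}\sqrt N)$ suffices for the $t$-DRGP when $t\le\sqrt N$. To our knowledge this exponent has not been improved. Their proof builds a monomial basis for bivariate polynomials evaluated together with their derivatives. It then restricts each monomial to a line, reduces modulo $(T^q-T)^r$, and uses Lucas's theorem to count the monomials whose top coefficients survive. We show that all of these steps can be avoided.

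\paragraph{Contributions.}
\begin{enumerate}
\item We show that slope codes have the $t$-DRGP and redundancy at most $2t^{\log_2(3)-1}\sqrt N$. This gives the main theorem of~\cite{LW19}, with its exact length and alphabet. The whole argument is Definition~\ref{def:slope} and Lemmas~\ref{lem:rate} and~\ref{lem:repair}.
\item We show that a lifted multiplicity code is an intersection of preimages of a slope code. Hence the same count bounds the rate of the particular code studied in~\cite{LW19}.
\end{enumerate}

\paragraph{Organization.}
Related work, an outline of the argument and the formal statements complete this section. Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:slope} defines slope codes. Section~\ref{sec:rate} bounds their redundancy, and Section~\ref{sec:drgp} finds their repair groups and proves the main theorem. Section~\ref{sec:lm} returns to lifted multiplicity codes.

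\subsection{Background and Related Work}

\subsubsection{Disjoint repair groups}
Redundancy $O(t\sqrt N)$ was obtained in work on private information retrieval~\cite{FVY15}, and linear codes need redundancy $\Omega(\sqrt N)$ already for $t=2$~\cite{RV16,Woo16}. At $t=\sqrt N$, the classical codes of finite planes have redundancy $O(N^{\log_4 3})$; they reappear as the lifted parity-check codes of Guo, Kopparty and Sudan~\cite{GKS13}. The theorem of~\cite{LW19} interpolates between these two ends. Over small alphabets, $O(t\sqrt N)$ was beaten at $t=N^{1/4}$ by partially lifted codes~\cite{FGW17}, and at $t=N^{1/(2d)}$, for integers $d$, by wedge-lifted codes~\cite{HKLW20}.

\subsubsection{Lifting, ranks and graph codes}

\paragraph{Lifted multiplicity codes.}
Multiplicity codes are due to Kopparty, Saraf and Yekhanin~\cite{KSY14}, and Asi and Yaakobi~\cite{AY17} used them to get disjoint repair groups. Their lifts were studied by Wu~\cite{Wu15} and then in~\cite{LW19}. Holzbaur, Polyanskaya, Polyanskii, Vorobyev and Yaakobi~\cite{HPPVY21} extended the rate bound of~\cite{LW19} to any number of variables. Theirs is the only other proof of this trade-off that we know, and it also counts monomials that restrict well to lines. Our repair procedure, which interpolates from $r$ lines through a point, is the one used in~\cite{KSY14,AY17,LW19}.

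\paragraph{Ranks of incidence matrices.}
It is a classical idea to bound the rank of a point--line incidence matrix by counting the monomials of an indicator polynomial; see~\cite{Smi69,AK92}. The argument closest to ours is Appendix~B of~\cite{LW19}, which treats the lifted parity-check code in this way. It covers only $t=\sqrt N$ and is not used for the main theorem there. Our separation of low and high binary digits also has a counterpart in~\cite[Lemma~4.1]{LW19}.

\paragraph{Graph codes.}
After regrouping its coordinates, a slope code is a Tanner code~\cite{Tan81} on the point--line incidence graph, with a Reed--Solomon code at each point and a parity check at each line. Graph codes with Reed--Solomon components, and their dimensions, were studied in~\cite{HJ06,BHPJ13}. So we do not claim a new kind of code. What we add is that this one, with the data at a point viewed as a single symbol, attains the trade-off of~\cite{LW19} by a very short argument.

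\subsection{Our approach}

\subsubsection{Definition of slope codes}
Fix a bivariate polynomial and a point. The $i$th derivative at that point, along the line of slope $a$, is a polynomial in $a$ of degree at most $i$. This is why $r$ lines suffice to repair a symbol of a multiplicity code of order $r$. We keep this feature and discard the rest. A symbol is just one polynomial of degree less than $r$, and a line of slope $a$ imposes one parity check on the values of its symbols at $a$.

\subsubsection{Slope codes have small redundancy}
There are $q^2$ checks, one for each line $y=ax+b$ over $\F_q$, and we must show that few of them are independent. We regard the outcomes of all the checks as one polynomial in the \emph{coefficients of the line}, $a$ and $b$. In these variables a stored symbol is merely a factor of low degree, and in characteristic $2$ the polynomial is forced to be sparse. This gives the following result.

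\begin{theorem}\label{thm:slope}
Let $q=2^\ell\ge2$ and $r=2^{\ell'}$ with $0\le\ell'\le\ell$, and put $t=q/r$. The slope code $\cC_{q,r}$, of length $N=q^2$ over the alphabet $\F_q^r$, has the $t$-DRGP and redundancy at most
\[
2r\,t^{\log_2 3}=2\,t^{\log_2(3)-1}\sqrt N .
\]
\end{theorem}

The main theorem of Li and Wootters follows by stacking copies of a slope code until the alphabet has the size they specify.

\begin{theorem}[{\cite[Theorem~1.2]{LW19}}]\label{thm:main}
Let $q=2^\ell$ and $r=2^{\ell'}$ with $1\le\ell'\le\ell$. Some code of length $q^2$ over the alphabet $\F_q^{\binom{r+1}2}$ has the $(q/r)$-DRGP and redundancy at most
\[
\rho=\frac{3\,r^{\log_2(8/3)}q^{\log_2 3}}{\binom{r+1}2},
\]
that is, rate at least $1-\rho/q^2$.
\end{theorem}

When this theorem is restated in~\cite[Section~5]{LW19}, it names the code. We prove that version as well. The constant $4$ below replaces a $6$ there.

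\begin{theorem}\label{thm:lm}
With $q,r,\rho$ as in Theorem~\ref{thm:main}, the $(q,r,rq-r)$ lifted multiplicity code has the $(q/r)$-DRGP and redundancy at most $\frac23\rho$. In particular, its rate is at least $1-4r^{\log_2(2/3)}q^{\log_2(3/4)}$.
\end{theorem}

Rounding $t$ up to a power of $2$ in Theorem~\ref{thm:slope} costs a factor of at most $2^{\log_2(3)-1}=3/2$. This recovers~\cite[Corollary~1.3]{LW19} with half the constant.

\begin{corollary}
If $N\ge4$ is a power of $4$ and $t\le\sqrt N$ is a positive integer, then some code of length $N$ has the $t$-DRGP and redundancy at most $3\,t^{\log_2(3)-1}\sqrt N$.
\end{corollary}

\begin{remark}[Binary codes]
Writing each symbol as a string of bits preserves the $t$-DRGP, as noted in~\cite{AY17,LW19}. Applied to $\cC_{q,r}$, this gives a binary code of length $n=r^3t^2\ell$ and redundancy at most
\[
2r^2t^{\log_2 3}\ell=2\ell^{1/3}\,n^{2/3}\,t^{\log_2(3)-4/3}.
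\]
Up to logarithmic factors, the bound in~\cite[Corollary~1.4]{LW19} is $n^{3/4}t^{\log_2(3)-3/2}$. The smaller alphabet thus saves a factor of about $(\sqrt n/t)^{1/6}$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

From now on $q\ge2$ and $r\le q$ are powers of $2$, and $t=q/r=2^k$, so that $t^{\log_2 3}=3^k$. We use two facts about $\F_q$. First, $1+z^{q-1}$ equals $1$ at $z=0$ and equals $0$ at every other $z\in\F_q$. Second, if $s$ is a power of $2$, then $(f+g)^s=f^s+g^s$ for all polynomials $f,g$ over $\F_q$.

Let $\cP_r\cong\F_q^r$ be the space of polynomials in $\F_q[A]$ of degree less than $r$. For $a,b\in\F_q$, let
\[
L_{a,b}=\{(x,ax+b):x\in\F_q\}
\]
be the line with slope $a$ and intercept $b$. Each point of $\F_q^2$ lies on exactly one line of each slope, and lines of different slopes share exactly one point.

If a code is an $\F_q$-subspace of $(\F_q^m)^N$, then its redundancy is its codimension divided by $m$.

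\section{Slope codes}\label{sec:slope}

A \emph{word} is a family $c=(c_p)_{p\in\F_q^2}$ of polynomials $c_p\in\cP_r$, one for each point of the plane.

\begin{definition}[Slope codes]\label{def:slope}
The \emph{slope code} $\cC_{q,r}$ consists of the words $c$ such that
\begin{equation}\label{eq:check}
\sum_{p\in L_{a,b}}c_p(a)=0\qquad\text{for all }a,b\in\F_q .
\end{equation}
\end{definition}

This is an $\F_q$-linear code of length $q^2$ over the alphabet $\cP_r$.

\section{The rate of slope codes}\label{sec:rate}

Counting the $q^2$ equations in~\eqref{eq:check} bounds the redundancy by $q^2/r=t\sqrt N$. The next lemma takes their dependencies into account.

\begin{lemma}\label{lem:rate}
The code $\cC_{q,r}$ has codimension at most $2r^2\,3^k$ over $\F_q$.
\end{lemma}

\begin{proof}
To each word $c$, associate the polynomial
\[
\sigma_c(A,B)=\sum_{(x,y)\in\F_q^2}c_{(x,y)}(A)\,\bigl(1+(xA+B+y)^{q-1}\bigr).
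\]
At $(A,B)=(a,b)$, the second factor is $1$ if $(x,y)\in L_{a,b}$ and $0$ otherwise, so $\sigma_c(a,b)$ is the sum in~\eqref{eq:check}. Thus $\cC_{q,r}$ contains the kernel of the linear map $c\mapsto\sigma_c$, and it suffices to find $2r^23^k$ monomials whose span contains every $\sigma_c$.

Let $D=\{r,2r,4r,\dots,q/2\}$, which is empty if $r=q$. Its $k$ elements are powers of $2$ with sum $q-r$. Hence, for $f\in\cP_r$ and $x,y\in\F_q$,
\[
f(A)\,(xA+B+y)^{q-1}
=\Bigl[f(A)\,(xA+B+y)^{r-1}\Bigr]\cdot\Bigl[\,\prod_{s\in D}\bigl(x^sA^s+B^s+y^s\bigr)\Bigr].
\]
The first bracket is a linear combination of the $2r^2$ monomials $A^iB^j$ with $i<2r$ and $j<r$. The second is a linear combination of the $3^k$ monomials formed by choosing one of $A^s$, $B^s$, $1$ for each $s\in D$ and multiplying. Neither list depends on $f$, $x$ or $y$. So the left side lies in the span of the $2r^23^k$ products of one monomial from each list. So does $f(A)$ itself, since $1$ is on the second list. Therefore every $\sigma_c$ lies in this span.
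\end{proof}

\section{Disjoint repair groups of slope codes}\label{sec:drgp}

\begin{lemma}\label{lem:repair}
The code $\cC_{q,r}$ has the $t$-DRGP.
\end{lemma}

\begin{proof}
Fix a point $p$, and partition $\F_q$ into sets $G_1,\dots,G_t$ of size $r$. Let $S_j$ be the union of the lines through $p$ with slope in $G_j$, with $p$ removed. The sets $S_j$ are pairwise disjoint. If $c$ is a codeword and $L$ is the line through $p$ of slope $a\in G_j$, then~\eqref{eq:check} gives
\[
c_p(a)=\sum_{p'\in L\setminus\{p\}}c_{p'}(a).
\]
So $c|_{S_j}$ determines $r$ values of $c_p$. As $\deg c_p<r$, it determines $c_p$.
\end{proof}

A repair consists of $r$ sums and one interpolation, so it takes polynomial time. The first two theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Lemma~\ref{lem:repair} gives the $t$-DRGP. By Lemma~\ref{lem:rate}, the redundancy is at most $2r^23^k/r=2r\,t^{\log_2 3}$.
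\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $r\ge2$ and $\binom{r+1}2=(r+1)\cdot\frac r2$. Take all $(r+1)$-tuples of codewords of $\cC_{q,r/2}$, and regard the $r+1$ symbols at each point as one symbol. This code has the required length and alphabet, and it has the same repair groups and redundancy as $\cC_{q,r/2}$. By Theorem~\ref{thm:slope}, it has even the $2t$-DRGP, and its redundancy is at most
\[
r\,(2t)^{\log_2 3}=3r\,3^k\le\frac{3r^3\,3^k}{\binom{r+1}2}=\rho .
\]
The last two steps use $\binom{r+1}2\le r^2$ and $r^3\,3^k=r^{\log_2(8/3)}q^{\log_2 3}$.
\end{proof}

\section{Lifted multiplicity codes via slope codes}\label{sec:lm}

It remains to prove Theorem~\ref{thm:lm}. Derivatives enter here only because they appear in the definition of the code.

For $Q\in\F_q[T]$ and $P\in\F_q[X,Y]$, the Hasse derivatives are the coefficients in
\[
Q(x+U)=\sum_iQ^{(i)}(x)\,U^i,\qquad
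P(x+U,y+V)=\sum_{i,j}P^{(i,j)}(x,y)\,U^iV^j .
\]
In this section a \emph{word} $w$ has a symbol $w_p=(w_p^{(i,j)})_{i+j<r}\in\F_q^{\binom{r+1}2}$ at each $p\in\F_q^2$. Let $\eval(P)$ be the word with entries $P^{(i,j)}(p)$, and let $P_{a,b}(T)=P(T,aT+b)$. The univariate multiplicity code is
\[
\Mult=\bigl\{(Q^{(i)}(x))_{x\in\F_q,\,i<r}\;:\;\deg Q<r(q-1)\bigr\}\subseteq\F_q^{qr},
\]
and the \emph{$(q,r,rq-r)$ lifted multiplicity code} of~\cite{LW19} is
\[
\LM=\bigl\{\eval(P)\;:\;(P_{a,b}^{(i)}(x))_{x\in\F_q,\,i<r}\in\Mult\text{ for all }a,b\in\F_q\bigr\}.
\]

We first rewrite this definition in terms of slopes. Arrange the entries of a symbol $w_p$ as the coefficients of $r$ polynomials,
\[
w_{p,i}(A)=\sum_{j=0}^{i}w_p^{(i-j,j)}A^j\in\cP_r\qquad(0\le i<r).
\]

\begin{lemma}\label{lem:rewrite}
A word $w$ lies in $\LM$ if and only if $\bigl(w_{(x,ax+b),i}(a)\bigr)_{x\in\F_q,\,i<r}\in\Mult$ for all $a,b\in\F_q$.
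\end{lemma}

\begin{proof}
The symbol of $\eval(P)$ at $(x,y)$ records $P$ modulo the ideal $(X-x,Y-y)^r$. These ideals are powers of distinct maximal ideals, so by the Chinese remainder theorem every word $w$ equals $\eval(P)$ for some $P$. For any such $P$ and any $i<r$, comparing coefficients of $U^i$ in $P_{a,b}(x+U)=P(x+U,\,ax+b+aU)$ gives $P_{a,b}^{(i)}(x)=w_{(x,ax+b),i}(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lm}]
If $Q^{(i)}(x)=0$ for all $i<r$, then $(T-x)^r$ divides $Q$. So a polynomial of degree less than $r(q-1)$ is determined by its derivatives of order less than $r$ at any $q-1$ points. This has two consequences: in a codeword of $\Mult$, the entries at any one $x$ are determined by the others; and $\Mult$ has dimension $r(q-1)$, so it is defined by $r$ linear equations.

By the first consequence and Lemma~\ref{lem:rewrite}, for $w\in\LM$ the other symbols on the line through $p$ of slope $a$ determine $w_{p,i}(a)$ for all $i$. Any $r$ slopes therefore determine every $w_{p,i}$, and hence $w_p$. So the sets $S_1,\dots,S_t$ from Lemma~\ref{lem:repair} are repair groups for $\LM$ too.

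For the rate, let $h=(h_{x,i})$ be the coefficient vector of one of the $r$ equations defining $\Mult$. Define a linear map $\Phi_h$ by
\[
\Phi_h(w)_{(x,y)}=\sum_{i<r}h_{x,i}\,w_{(x,y),i}\in\cP_r .
\]
Then for all $a,b\in\F_q$,
\[
\sum_{p\in L_{a,b}}\Phi_h(w)_p(a)=\sum_{x\in\F_q}\sum_{i<r}h_{x,i}\,w_{(x,ax+b),i}(a).
\]
By Lemma~\ref{lem:rewrite}, $\LM$ is thus the intersection of the $r$ subspaces $\Phi_h^{-1}(\cC_{q,r})$. Taking a preimage does not increase codimension, so by Lemma~\ref{lem:rate} the codimension of $\LM$ is at most $2r^33^k$. Its redundancy is therefore at most $2r^33^k/\binom{r+1}2=\frac23\rho$. Since $\binom{r+1}2\ge r^2/2$, its rate is at least
\[
1-\frac{4r\,3^k}{q^2}=1-4r^{\log_2(2/3)}q^{\log_2(3/4)}. \qedhere
\]
\end{proof}

\section{Conclusion}

Slope codes simplify the known trade-off, but two questions from~\cite{LW19} are not settled by them.
\begin{enumerate}
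\item Can the exponent $\log_2(3)-1$ be lowered? In Lemma~\ref{lem:rate}, the $3$ is simply the number of terms in $xA+B+y$.
\item Can the same redundancy be reached over an alphabet of polynomial size? A symbol of a slope code has $r$ field elements instead of $\binom{r+1}2$, but that is still many when $t$ is much smaller than $\sqrt N$.
\end{enumerate}

\begin{thebibliography}{HPPVY21}

\bibitem[AK92]{AK92}
E.~F. Assmus, Jr. and J.~D. Key.
\emph{Designs and Their Codes}. Cambridge University Press, 1992.

\bibitem[AY17]{AY17}
H.~Asi and E.~Yaakobi.
Nearly optimal constructions of PIR and batch codes. arXiv:1701.07206, 2017.

\bibitem[BHPJ13]{BHPJ13}
P.~Beelen, T.~H{\o}holdt, F.~Pi\~nero, and J.~Justesen.
On the dimension of graph codes with Reed--Solomon component codes. In \emph{ISIT}, pages 1227--1231, 2013.

\bibitem[FGW17]{FGW17}
S.~L. Frank-Fischer, V.~Guruswami, and M.~Wootters.
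Locality via partially lifted codes. arXiv:1704.08627, 2017.

\bibitem[FVY15]{FVY15}
A.~Fazeli, A.~Vardy, and E.~Yaakobi.
PIR with low storage overhead: coding instead of replication. arXiv:1505.06241, 2015.

\bibitem[GKS13]{GKS13}
A.~Guo, S.~Kopparty, and M.~Sudan.
New affine-invariant codes from lifting. In \emph{ITCS}, 2013.

\bibitem[HJ06]{HJ06}
T.~H{\o}holdt and J.~Justesen.
Graph codes with Reed--Solomon component codes. In \emph{ISIT}, 2006.

\bibitem[HKLW20]{HKLW20}
J.~Hastings, A.~Kanne, R.~Li, and M.~Wootters.
Wedge-lifted codes. arXiv:2011.12435, 2020.

\bibitem[HPPVY21]{HPPVY21}
L.~Holzbaur, R.~Polyanskaya, N.~Polyanskii, I.~Vorobyev, and E.~Yaakobi.
Lifted Reed--Solomon codes and lifted multiplicity codes. arXiv:2110.02008, 2021.

\bibitem[KSY14]{KSY14}
S.~Kopparty, S.~Saraf, and S.~Yekhanin.
High-rate codes with sublinear-time decoding. \emph{Journal of the ACM}, 61(5), 2014.

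\bibitem[LW19]{LW19}
R.~Li and M.~Wootters.
Lifted multiplicity codes and the disjoint repair group property. In \emph{RANDOM}, 2019. Statement numbers refer to the full version, arXiv:1905.02270.

\bibitem[RV16]{RV16}
S.~Rao and A.~Vardy.
Lower bound on the redundancy of PIR codes. Preprint, 2016.

\bibitem[Smi69]{Smi69}
K.~J.~C. Smith.
On the $p$-rank of the incidence matrix of points and hyperplanes in a finite projective geometry. \emph{Journal of Combinatorial Theory}, 7, 1969.

\bibitem[Tan81]{Tan81}
R.~M. Tanner.
A recursive approach to low complexity codes. \emph{IEEE Transactions on Information Theory}, 27(5), 1981.

\bibitem[Woo16]{Woo16}
M.~Wootters.
Linear codes with disjoint repair groups. Manuscript, 2016.

\bibitem[Wu15]{Wu15}
L.~Wu.
Revisiting the multiplicity codes: a new class of high-rate locally correctable codes. In \emph{Allerton}, 2015.

\end{thebibliography}
\end{document}
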